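\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Partition identities for modular forms and mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a general existence theorem for partition identities of Schur type. Suppose that a modular form of weight at least $-1/2$, or a mock theta function, has integer coefficients $0\le c(n)\le p(n)$, and that these have Hardy--Ramanujan growth at a smaller rate than $p(n)$. Then $c(n)$ counts the partitions of $n$ that satisfy gap conditions given by a finite automaton. With colored parts, all weights and all rates of growth are allowed. We can also prescribe a minimal difference between parts. As a consequence, the theorems of Euler, Rogers--Ramanujan and Schur have an analogue for every minimal difference $d\ge106$, in which Alder's inequality becomes an identity.
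\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and motivation}
A partition is \emph{$d$-distinct} if its parts differ by at least $d$. Let $q_d(n)$ be the number of $d$-distinct partitions of $n$, and let $Q_d(n)$ be the number of partitions of $n$ into parts congruent to $\pm1$ modulo $d+3$. Euler's theorem and the first Rogers--Ramanujan identity say that $q_d(n)=Q_d(n)$ for $d=1$ and $d=2$. For $d=3$ an additional gap condition is required.

\begin{theorem*}[Schur]
The number of $3$-distinct partitions of $n$ that contain no two consecutive multiples of $3$ is $Q_3(n)$.
\end{theorem*}

Lehmer \cite{Leh} and Alder \cite{Ald} proved that the obvious continuations to larger $d$ do not have product generating functions. What remains true is the inequality
\begin{equation}\label{E:Alder}
Q_d(n)\le q_d(n).
\end{equation}
This was conjectured by Alder. Following work of Andrews \cite{And71}, it was proved by Yee \cite{Yee} for $d\ge32$, and the last cases were settled by Alfes, Jameson and Lemke Oliver \cite{AJL}.

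In the three classical theorems the generating function is modular. Bringmann and Mahlburg \cite{BM} showed that excluding small parts from Schur's partitions introduces a mock theta function. Bringmann, Lovejoy and Mahlburg \cite{BLM} then found gap conditions that produce a modular form of weight $-1/2$, and others that produce, up to an elementary factor, its product with a specialization of the universal mock theta function
\begin{equation}\label{E:g2}
g_2(x;q):=\sum_{n\ge0}\frac{(-q;q)_n\,q^{n(n+1)/2}}{(x,q/x;q)_{n+1}}.
\end{equation}
As usual, $(a_1,\dots,a_k;q)_n:=\prod_{i=1}^k\prod_{j=0}^{n-1}(1-a_iq^j)$.

Such identities have been discovered one family at a time. Here we ask the general question: \emph{which modular forms and mock theta functions count partitions with gap conditions?}

We take gap conditions to be those that can be checked with finite memory. Suppose that a partition with parts in $k$ colors has largest part $\ell$, and contains the part $j$ in color $c$ exactly $f_{j,c}$ times. Its \emph{boundary word} is $w_1\cdots w_\ell$, where $w_j=RU_1^{f_{j,1}}\cdots U_k^{f_{j,k}}$. For $k=1$ this is the boundary of the Ferrers diagram. A set of partitions is \emph{regular} if some finite automaton accepts exactly the boundary words of its members. This framework, which extends Andrews' linked partition ideals \cite[Chapter 8]{And}, was developed by Takigiku and Tsuchioka \cite{TT} and by Bartholdi \cite{Bar}. It includes all of the conditions mentioned above. As in those examples, the generating function of a regular set is determined by a finite system of $q$-difference equations.

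\subsection{Statement of results}
Let $q=e^{2\pi i\tau}$, let $\eta$ be Dedekind's eta function, and let $\kappa\in\frac12\Z$. We call $f\in\Z((q))$ \emph{modular of weight $\kappa$} and level $N$ if, for some $\rho\in\Q$, the quotient $q^\rho f/\eta^{2\kappa}$ is a modular function for $\Gamma(N)$ with no poles in the upper half-plane. For $\omega^4=1$ and $a,d\in\Q$ with $d>0$ and $a/d\notin\Z$, put
\[
G(\omega,a,d):=q^{a-a^2/d}g_2\left(\omega q^a;q^d\right).
\]
We call $f\in\Z((q))$ a \emph{mock theta function} if some $q^\rho f$ differs from a weakly holomorphic modular form of weight $1/2$ on a congruence subgroup by a $\Z[i]$-linear combination of the series $G(\omega,a,d)$ and rational powers of $q$. In this case we set $\kappa=1/2$. The universality of $g_2$ says that the classical mock theta functions have such expressions; see \cite{GM,HM}.

Finally, we say that $f=\sum c(n)q^n$ has \emph{growth $\gamma>0$} if there is a modulus such that, in each residue class $r$, either $c(n)=0$ for all large $n$, or
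\[
\log c(n)\sim\pi\sqrt{2\gamma_rn/3}\qquad\text{with }\gamma_r>0,
\]
and if $\gamma$ is the largest of the $\gamma_r$. The number $p_k(n)$ of $k$-colored partitions of $n$ has growth $k$.

\begin{theorem}\label{T:main}
Let $f=\sum_{n\ge0}c(n)q^n$ be modular of weight $\kappa$, or a mock theta function, and suppose that $f$ has growth $\gamma$. Let $k$ be an integer with $k>\gamma$ and $k\ge-2\kappa$. Then $f$ is the generating function of a regular set of $k$-colored partitions if and only if
\begin{equation}\label{E:nec}
0\le c(n)\le p_k(n)\qquad\text{for all }n\ge0.
\end{equation}
If $\kappa\ge0$, the set can be chosen so that the multiplicities of parts are bounded.
\end{theorem}

\begin{remarks}
{\it 1.} Condition \eqref{E:nec} is clearly necessary, and it forces $\gamma\le k$. Thus the hypothesis $k>\gamma$ excludes only the endpoint.

{\it 2.} If all $c(n)\ge0$ and $c(0)\le1$, then \eqref{E:nec} holds for large $k$. For example, the coefficients of the $j$-function count colored partitions with gap conditions.

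{\it 3.} The case $k=1$ concerns ordinary partitions. It applies to the characters of all nontrivial Virasoro minimal models. It also applies to partitions into any set of nonzero residue classes that is closed under negation. Every such congruence condition therefore has a gap side with bounded multiplicities.
\end{remarks}

Our second theorem imposes a minimal difference.

\begin{theorem}\label{T:gap}
Let $f=\sum_{n\ge0}c(n)q^n$ be modular of weight $\kappa\ge0$, or a mock theta function. Let $d\ge1$, and suppose that $f$ has growth
\[
\gamma<\max_{m\ge1}\frac{m}{2(d+2^m-2)}.
\]
Then $f$ is the generating function of a regular set of $d$-distinct partitions if and only if $0\le c(n)\le q_d(n)$ for all $n\ge0$.
\end{theorem}

For $d=1$ the bound is $1/2$, which is the growth of $q_1(n)$. The product $1/(q,q^{d+2};q^{d+3})_\infty$ is modular of weight $0$ and has growth $2/(d+3)$. Taking $m=5$ and using \eqref{E:Alder}, we obtain a Schur-type theorem for every large $d$.

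\begin{corollary}\label{C:Alder}
For every $d\ge106$ there is a regular set of $d$-distinct partitions that contains exactly $Q_d(n)$ partitions of $n$, for all $n\ge0$.
\end{corollary}

These are existence theorems, and the automata that come from the proofs are very large. The plan is modeled on Soittola's theorem for rational functions with a dominant pole \cite{Soi}. We construct a positive series with the same main term as $f$. We then write the remainder as a signed count of partitions whose parts lie in a sparser set, and absorb it into the main term.

Section \ref{S:reg} contains the combinatorial constructions. Section \ref{S:mod} gives the signed expansions of modular forms and of $g_2$. In Section \ref{S:pos} we remove the signs and prove the two theorems, and Section \ref{S:conc} lists some open problems.

\section{Regular sets of partitions and theta series}\label{S:reg}

We write $X(q)$ for the generating function of a set $X$, and $F\doteq F'$ if $F-F'$ is a Laurent polynomial. Standard closure properties of regular languages show that regularity is preserved by Boolean operations, by finite modifications, by rescaling the parts, by superimposing two sets that use different colors, and by taking images under finite transducers.

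A \emph{track} is the set of positive integers in a residue class $a$ modulo $N$, where $1\le a\le N$. Its \emph{density} is $1/N$. A \emph{system} $\cA$ is a finite list of tracks, each with its own color, and $\delta(\cA)$ is the sum of their densities. The colored integers on these tracks are the \emph{sites} of $\cA$. A \emph{configuration} is a finite set of sites, viewed as a colored partition. The set of all configurations has generating function
\[
\cA(q)=\prod_{\text{tracks}}\left(-q^a;q^N\right)_\infty .
\]
We freely subdivide a track into classes to a larger modulus. Bounded multiplicities are represented by using several copies of a track.

Let $\cR^+(\delta)$ be the set of finite sums of series $q^eX(q)$, where $e\in\Z$ and $X$ is a regular set of configurations in a system of density at most $\delta$. Let $\cR(\delta)$ be the group of differences of such sums. Densities add under multiplication, so $\cR_0:=\bigcap_{\eps>0}\cR(\eps)$ is a ring.

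We will also need \emph{labeled} configurations. In these, each occupied site carries a label from a fixed finite set. The site contributes to the size its own value plus an integer correction, which depends only on the track and the label.

\begin{lemma}\label{L:move}
Suppose that $\delta(\cA)<\delta(\cB)$, and let $X$ be a regular set of configurations of $\cA$. Then $X(q)$ is a finite sum $\sum_eq^eX_e(q)$, where each $X_e$ is a regular set of configurations of $\cB$. The same holds for labeled configurations, with arbitrary corrections on the two sides. It also holds in the presence of parts in further colors, which are left in place.
\end{lemma}

\begin{proof}
The idea, familiar from balanced line codes, is to keep a running error bounded by switching between two encodings. Let $N$ be a common multiple of all the moduli that exceeds twice the absolute value of every correction. Cut the positive integers into windows of length $N$. If each window contains $a$ sites of $\cA$, then it contains more than $a$ sites of $\cB$. Call one of the latter \emph{spare}, and match the sites of $\cA$ injectively with the others, in the same way in every window. Group the windows into blocks of $4a+2$.

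To move a block \emph{forward}, send each occupied site to its match two windows to the right, keeping its label. The $2a$ sites of the last two windows go instead to the spare sites in windows $2,\dots,2a+1$ of the next block. Moving a block \emph{backward} is the mirror image. It uses the spare sites in windows $2a+2,\dots,4a+1$ of the preceding block. Every site moves by more than $N$. Hence moving a nonempty block forward increases the size, and moving it backward decreases the size, in each case by a bounded amount.

Treat the blocks from left to right. Move a block forward if the total change in size so far is at most $0$, and backward otherwise. The total change stays bounded, so this map is computed by a finite transducer. Different blocks use disjoint sets of target sites, and the direction of each block is determined by the earlier blocks. The map is therefore injective. Take $X_e$ to be the image of those members of $X$ whose size changes by $-e$.
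\end{proof}

For $F=\sum c(n)q^n$, put $F_{N,r}:=\sum c(Nn+r)q^n$. Applying Lemma \ref{L:move} with a system $\cB$ whose sites are all multiples of $N$, we find that
\begin{equation}\label{E:dissect}
F\in\cR(\delta)\quad\Longrightarrow\quad F_{N,r}\in\cR(N\delta+\eps)\quad\text{for every }\eps>0.
\end{equation}

The next lemma turns a sum of shifted generating functions into a single one.

\begin{lemma}\label{L:union}
Let $T$ and $T'$ be disjoint sets of colored parts, each of which is a track, and suppose that $T$ contains $1$. Let $X_1,\dots,X_r$ be regular sets of colored partitions with no parts in $T\cup T'$, and let $e_1,\dots,e_r\in\Z$. Then $\sum q^{e_i}X_i(q)\doteq X(q)$ for a regular set $X$. Each member of $X$ arises from a member of some $X_i$ by deleting parts and inserting distinct parts from $T\cup T'$.
\end{lemma}

\begin{proof}
Let $N$ be the modulus of $T'$, and let $s$ be large. Suppose first that $\lambda\in X_i$ has largest part $x\ge2s$. Delete one copy of $x$, in the first color in which it occurs, and insert the largest $x'\in T'$ with $x'\le x-s$. Once this color and the class of $x$ modulo $N$ are fixed, the map is injective and lowers the size by a constant that is at least $s$.

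Suppose next that all parts of $\lambda$ are less than $2s$. With finitely many exceptions, some colored part then occurs at least $s$ times. Delete $s$ copies of the first such part. Once this part is fixed, the map is again injective and lowers the size by a constant that is at least $s$.

We obtain $\sum q^{e_i}X_i(q)\doteq\sum_\nu q^{s_\nu}Z_\nu(q)$. Here there are $O(s)$ indices $\nu$, we have $s_\nu\ge s-O(1)$, and the $Z_\nu$ are regular sets with no parts in $T$. The number of subsets of $T$ with sum $n$ grows faster than any power of $n$. For large $s$ we can therefore choose pairwise different subsets $\sigma_\nu\subset T$ with sums $s_\nu$. Insert $\sigma_\nu$ into every member of $Z_\nu$. The resulting sets are disjoint, and $X$ is their union.
\end{proof}

We can now subtract sparse classes from dense ones.

\begin{lemma}\label{L:absorb}
Let $\cS$ be a system with a track containing $1$, and let $E\in\cR(\delta)$ with $\delta<\delta(\cS)$. Then $\cS(q)+E\doteq F$ for some $F\in\cR^+(\delta(\cS))$. More generally, for $h\ge0$,
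\[
\frac{\cS(q)+E}{(q^L;q^L)_\infty^h}\doteq\sum_i q^{e_i}Y_i(q),
\]
where the sum is finite and each $Y_i$ is regular. The members of $Y_i$ consist of a configuration in a system of density at most $\delta(\cS)$, together with multiples of $L$ in $h$ further colors.
\end{lemma}

\begin{proof}
Subdivide $\cS$ and set aside two tracks $T\ni1$ and $T'$, so that the remaining tracks have density greater than $\delta$. The positive terms of $E$ already have the required form. Move the negative terms to the remaining tracks by Lemma \ref{L:move}, adjoin all partitions into multiples of $L$ in $h$ colors, and apply Lemma \ref{L:union}. This gives a regular subset of the set counted by $\cS(q)/(q^L;q^L)_\infty^h$. Its complement is regular.
\end{proof}

By a \emph{theta series} we mean a series $\sum_{n\in\Z}q^{An^2+Bn+C}$ with $A,B,C\in\Z$ and $A>0$. By Jacobi's triple product, $(q;q)_\infty$ and $(q^a,q^{N-a},q^N;q^N)_\infty$ are differences of theta series. The case $r=1$ of the next lemma, with $y_1=|2An+B|$, shows that theta series lie in $\cR_0$.

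\begin{lemma}\label{L:stair}
Let $P(y)=a_0+\sum_{i=1}^ra_iy_i^2$, where $a_i\in\Q$ and $a_1,\dots,a_r>0$. Let $\chi$ be an integer-valued function on the integer vectors with $0\le y_1\le\dots\le y_r$. Suppose that $\chi(y)$ depends only on $y$ modulo some integer $H$ and on which of these inequalities are strict, and that $\chi(y)=0$ unless $P(y)\in\Z$. Then $\sum\chi(y)q^{P(y)}\in\cR_0$. If $\chi\ge0$, the sum lies in $\cR^+(\eps)$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $D$ be a common denominator of the $a_i$. We may take $H$ to be a large multiple of $D$. Put $N=H^2/D$ and $\mu_i=2a_iD$. Fix residues $0\le b_i<H$ and write $y_i=b_i+Hz_i$. Then
\[
a_i\left(y_i^2-b_i^2\right)=\sum_{z=0}^{z_i-1}\big(\mu_iNz+a_iH(2b_i+H)\big).
\]
Write $a_iH(2b_i+H)$ as a sum of $\mu_i$ positive integers $g$. The right side is then the total size of $\mu_i$ runs $g,g+N,\dots,g+(z_i-1)N$, which we place on separate tracks. These runs end at $Nz_i+O(1)$. An automaton can therefore compare the $z_i$ with each other and with $0$, and these comparisons determine $\chi(y)$. The density is $\sum\mu_i/N$, which tends to $0$ as $H\to\infty$.
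\end{proof}

\begin{lemma}\label{L:theta}
If $\vartheta$ is a theta series, then $\vartheta/(q^M;q^M)_\infty\in\cR(2/M+\eps)$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Split the sum according to $n$ modulo $2^sM$, and put $A'=4^sM^2A$. By the triple product, each piece is a power of $q$ times $(-q^{A'+B'},-q^{A'-B'},q^{2A'};q^{2A'})_\infty$, with $|B'|\le A'$. Moreover,
\[
\frac{(q^{2A'};q^{2A'})_\infty}{(q^M;q^M)_\infty}
=\frac{(q^{2A'};q^{2A'})_\infty}{(q^{4^sM};q^{4^sM})_\infty}\prod_{i=0}^{2s-1}\left(-q^{2^iM};q^{2^iM}\right)_\infty .
\]
The quotient on the right counts partitions into multiples of $4^sM$ with multiplicities less than $2AM$. The total density is thus less than $1/A'+2A/4^s+2/M$. Now take $s$ large.
\end{proof}

\section{Signed expansions of modular forms and the universal mock theta function}\label{S:mod}

For a root of unity $\zeta$, define
\[
\gamma_\zeta(f):=\limsup_{t\to0^+}\frac{6t}{\pi^2}\log\left|f\left(\zeta e^{-t}\right)\right|,
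\qquad \gamma^*(f):=\sup_\zeta\gamma_\zeta(f).
\]
If $\zeta$ has order $k$, the transformation law of $\eta$ gives
\begin{equation}\label{E:eta}
\gamma_\zeta\left(\frac1{(q^M;q^M)_\infty}\right)=\frac{\gcd(k,M)^2}{Mk^2}.
\end{equation}
Also $\gamma_1(\cA(q))=\delta(\cA)/2$, and hence $\gamma^*(E)\le\delta/2$ for all $E\in\cR(\delta)$. The main result of this section is a converse for modular forms.

\begin{proposition}\label{P:signed}
If $f$ is modular of weight $\kappa\ge0$ and $\delta>\max(0,2\gamma^*(f))$, then $f\in\cR(\delta)$.
\end{proposition}

Before proving this, we use it to reduce mock theta functions to modular forms. Call $f$ \emph{nearly modular of weight $\kappa$} if, for every $\eps>0$, it is the sum of a modular series of weight $\kappa$ and an element of $\cR(\eps)$. Dissections of modular series are modular. By \eqref{E:dissect}, the series $f_{N,r}$ are therefore nearly modular whenever $f$ is.

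\begin{corollary}\label{C:mock}
Every mock theta function is nearly modular of weight $1/2$.
\end{corollary}

\begin{proof}
By the preceding remark we may replace $q$ by a power of $q$. We may thus assume that $\rho$, the exponents of the monomials, and all of the numbers $a$, $d$ and $a^2/d$ are integers.

In terms of the Appell--Lerch sum $m(x,q,z)$ of \cite{HM}, we have $g_2(x;q)=-x^{-1}m(q/x^2,q^2,x)$. By \cite[Theorems 3.3 and 3.5]{HM}, changing $z$ alters $m(x,q,z)$ by a theta quotient, and
\[
m(x,q,z)-\sum_{r=0}^{n-1}q^{-r(r+1)/2}(-x)^r\,m\left(-q^{n(n-1)/2-nr}(-x)^n,q^{n^2},z'\right)
\]
is a sum of theta quotients. It follows that, for suitable fourth roots of unity $\omega'$ and $\omega_r$,
\[
G(\omega,a,d)-\sum_{r=0}^{n-1}\omega_r\,G\left(\omega',n(a+dr),dn^2\right)
\]
is a sum of theta quotients. The power of $q$ in $G$ is the modular normalization of \cite{Zwe}, so this sum is a weakly holomorphic modular form of weight $1/2$. We may therefore assume that every $d$ is as large as we wish. Since $g_2(xq;q)=-x^2g_2(x;q)-x$, we may also assume that $0<a<d$.

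Let $x=\omega q^a$. By \eqref{E:g2},
\[
\left(x,q^d/x;q^d\right)_\infty g_2\left(x;q^d\right)
=\sum_{n\ge0}q^{dn(n+1)/2}\left(-q^d;q^d\right)_n\left(xq^{d(n+1)},q^{d(n+2)}/x;q^d\right)_\infty .
\]
The right side counts configurations on four tracks of modulus $d$. The first track holds $d,2d,\dots,nd$, the second holds a subset of these, and the other two are free beyond their first $n+1$ sites. Each configuration is weighted by a power of $\omega$ that an automaton can compute. The real and imaginary parts of this series, taken coefficientwise, thus lie in $\cR(4/d)$.

The real and imaginary parts of $1/(x,q^d/x;q^d)_\infty$ are modular of weight $0$. Their coefficients are dominated by those of $1/(q^a,q^{d-a};q^d)_\infty$, so they lie in $\cR(5/d)$ by Proposition \ref{P:signed}. Hence $G(\omega,a,d)\in\cR(9/d)+i\cR(9/d)$. Taking real parts in the expression for $f$ completes the proof.
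\end{proof}

The proof of Proposition \ref{P:signed} requires three lemmas.

\begin{lemma}\label{L:cusp}
Let $f\ne0$ be modular of weight $\kappa$ and level $N$. Then each $\gamma_\zeta(f)$ is a limit and is rational. If $\zeta$ has order $k$, then there is a root of unity $\zeta'$ of order $k_0=\gcd(k,N)$ such that $\gamma_\zeta(f)=(k_0/k)^2\gamma_{\zeta'}(f)$. Furthermore,
\begin{equation}\label{E:lead}
f\left(e^{-t}\right)\sim\alpha\,(\pi/t)^\kappa e^{\pi^2\gamma_1(f)/(6t)}\qquad(t\to0^+),
\end{equation}
where $\alpha$ is a nonzero real number in a cyclotomic field.
\end{lemma}

\begin{proof}
Let $\varphi=q^\rho f/\eta^{2\kappa}$, let $\zeta=e^{2\pi ia/k}$, and let $g\in\mathrm{SL}_2(\Z)$ have first column $(a,k)$. If the expansion of $\varphi\circ g$ begins with a multiple of $q^v$, then $\gamma_\zeta(f)=-(24v+2\kappa)/k^2$. The exponent $v$ depends only on $(a,k)$ modulo $N$.

Since $\varphi$ has rational coefficients, $\varphi\circ g$ has coefficients in $\Q(e^{2\pi i/N})$. The automorphism $e^{2\pi i/N}\mapsto e^{2\pi iu/N}$ sends $\varphi\circ g$ to $\varphi\circ g'$, where the first column of $g'$ is congruent to $(a,u^{-1}k)$ modulo $N$; see \cite[Chapter 6]{Lang}. Choose the unit $u$ so that $u^{-1}k\equiv k_0$, and take $\zeta'=e^{2\pi ia/k_0}$. The expansion at the cusp $0$ gives \eqref{E:lead}.
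\end{proof}

We call $\alpha$ the \emph{leading constant} of $f$. The lemma shows that, for $\gamma>0$, only finitely many $\zeta$ satisfy $\gamma_\zeta(f)\ge\gamma$, and that $\gamma^*(f)<\gamma$ if there are none.

The second lemma is an easy form of the basis problem, in which the level is allowed to grow. We use Rankin's method, as in Waldspurger's work on that problem \cite{Wal}.

\begin{lemma}\label{L:basis}
Let $w\ge5$ be odd. Let $W$ be the complex span of the products of $2w$ series of the form $\sum_{n\in\Z}q^{a(n+b)^2}$, with $a,b\in\Q$ and $a>0$. Then $W$ contains every cusp form of weight $w$ on a congruence subgroup.
\end{lemma}

\begin{proof}
Splitting sums into residue classes and applying Poisson summation shows that $W$ is stable under the weight $w$ action of $\mathrm{GL}_2^+(\Q)$. In particular it is stable under traces, diamond operators and Hecke operators. After rescaling $\tau$, it suffices to treat $\Gamma_1(N)$. Put $W_N=W\cap M_w(\Gamma_1(N))$.

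For a large prime $p\equiv1\pmod N$, the operator $T_p$ acts on the Eisenstein series by $1+p^{w-1}$, which is not an eigenvalue on cusp forms. So the projection onto cusp forms preserves $W_N$. It remains to show that a cusp form $H=\sum a(n)q^n$ with character $\chi$ vanishes if it is orthogonal to $W_N$. By taking traces, we see that such a form is orthogonal to all of $W$.

Fix $m\ge1$, and let $K$ be a factorial divisible by $4mN$. Let $\psi$ be the even character $\chi\cdot\left(\frac{-4m}{\cdot}\right)$, taken modulo $K$. Then $g=\sum_{x,y\in\Z}\psi(x)q^{mx^2+K^2y^2}$ has weight $1$ and character $\chi$ on some $\Gamma_0(N')$. Let $E$ be the Eisenstein series of weight $w-1$ for the cusp $\infty$ of this group. It is a combination of the level one series $E_{w-1}(r\tau)$, which are polynomials in Jacobi's theta constants. Hence $gE\in W$. Unfolding $\langle H,gE\rangle=0$ gives
\[
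\sum_{x,y\in\Z,\ x\neq 0}\overline{\psi(x)}\,\frac{a(mx^2+K^2y^2)}{(mx^2+K^2y^2)^{w-1}}=0.
\]
Since $a(n)=O(n^{w/2})$ and $w\ge5$, dominated convergence applies as $K\to\infty$. Only the terms $(x,y)=(\pm1,0)$ survive, so $a(m)=0$.
\end{proof}

The third lemma removes denominators. We multiply by a product that is congruent to $1$ modulo $p$, as is usual in the theory of $p$-adic modular forms. The relation between the Tate normal form and infinite products is the one used by Streng \cite{Str}.

\begin{lemma}\label{L:divide}
Let $f$ be modular of weight $\kappa\ge0$, and let $p$ be prime. If $pf\in\cR(\delta)$, then $f\in\cR(\delta+\eps)$ for every $\eps>0$.
\end{lemma}

\begin{proof}
By \eqref{E:dissect} we may replace $q$ by $q^N$, with $N$ sufficiently divisible. Then $f=q^e(q^N;q^N)_\infty^{2\kappa}\varphi$, where $\varphi\in\Z((q))$ is a weakly holomorphic modular function for $\Gamma_1(L)$ and $L=N^2\ge5$.

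We first express $\varphi$ through products. Let $\mathcal Y$ be the moduli scheme over $\Z$ of elliptic curves with a point that has order exactly $L$ in every geometric fiber. Taking the quotient by $\mu_L$ identifies the moduli scheme of embeddings of $\mu_L$ with $\mathcal Y$. The $q$-expansion principle \cite[Chapter II]{Katz} says that a function on $\mathcal Y_{\mathbb C}$ is defined over $\Z$ if its value on the Tate curve $\mathbb G_m/q^{L\Z}$, with the point $q$, lies in $\Z((q))$. Thus $\varphi$ is the value there of a regular function on $\mathcal Y$.

The universal curve has a unique Tate normal form $y^2+(1-c)xy-by=x^3-bx^2$, in which the point is $(0,0)$. Let $\Delta$ be its discriminant and let $\psi_k$ be the $k$th division polynomial evaluated at the point. Then $\mathcal Y$ is obtained from the $(b,c)$-plane by imposing $\psi_L=0$ and inverting $\Delta,\psi_2,\dots,\psi_{L-1}$. Here $b=-\psi_2$ and $c=\psi_4/b^5$. On the Tate curve the discriminant is $q^L(q^L;q^L)_\infty^{24}$. Up to sign and a power of $q$, the division values are $\vartheta_k/\vartheta_1^{k^2}$, where $\vartheta_k=(q^k,q^{L-k};q^L)_\infty/(q^L;q^L)_\infty^2$. Passing to the normal form multiplies these quantities by powers of $\psi_3/\psi_2^3$.

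It follows that $\varphi$ is a polynomial over $\Z[q^{\pm1}]$ in $(q^L;q^L)_\infty^{\pm1}$ and the products $(q^k,q^{L-k};q^L)_\infty^{\pm1}$ with $0<k<L$. Since
\[
\prod_{k=1}^{L-1}\left(q^k,q^{L-k};q^L\right)_\infty=\frac{(q;q)_\infty^2}{(q^L;q^L)_\infty^2},
\]
there is an integer $K$ such that
\begin{equation}\label{E:clear}
f\cdot(q;q)_\infty^K\left(q^L;q^L\right)_\infty^K\in\cR_0 .
\end{equation}

Let $n>K$ be a large power of $p$, and put $u(q)=(q;q)_\infty^n/(q^n;q^n)_\infty$. We claim that $u\in1+p\cR_0$. Let $\xi=e^{2\pi i/n}$. Comparing constant terms in $z$ in the identity
\[
\prod_{a=1}^n\left(\xi^az,\xi^{-a}q/z,q;q\right)_\infty=u(q)\left(z^n,q^n/z^n,q^n;q^n\right)_\infty
\]
gives
\[
u(q)=\sum_{\substack{k_1\ge\dots\ge k_n\\k_1+\dots+k_n=0}}\chi(k)\,q^{(k_1^2+\dots+k_n^2)/2},
\qquad \chi(k):=\sum_{k'}\xi^{k_1'+2k_2'+\dots+nk_n'},
\]
where $k'$ runs over the distinct rearrangements of $k$. By Galois invariance, $\chi(k)\in\Z$. It is congruent modulo $p$ to the number of rearrangements. For $k\ne0$ this number is divisible by $p$, because the cyclic shift has no fixed point.

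Now put $y_0=0$ and $y_i=k_1+\dots+k_i-ik_{i+1}$ for $0<i<n$. This maps the vectors $k$ with sum $0$ bijectively onto a sublattice of finite index in $\Z^{n-1}$, and
\[
y_i-y_{i-1}=i(k_i-k_{i+1}),\qquad \sum_{i=1}^nk_i^2=\sum_{i=1}^{n-1}\frac{y_i^2}{i(i+1)}.
\]
The value $\chi(k)$ depends only on $k$ modulo $n$ and on which coordinates coincide. Lemma \ref{L:stair} thus applies to $(u-1)/p$, proving the claim.

Write $u(q)u(q^L)=1+pv$ with $v\in\cR_0$. Then
\[
f=f\,u(q)u\left(q^L\right)-(pf)\,v.
\]
The first term lies in $\cR(5/n)$ by \eqref{E:clear} and Lemma \ref{L:theta}. The second lies in $\cR(\delta+\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:signed}]
Choose a large multiple $M$ of the level and an integer $j>0$ such that $\gamma^*(f)<j/M<\delta/2$ and $w=\kappa+j/2$ is an odd integer with $w\ge5$. By Lemma \ref{L:cusp} and \eqref{E:eta}, the function $q^\rho f\,\eta(M\tau)^j$ decays exponentially at every root of unity. It is therefore a cusp form of weight $w$, and Lemma \ref{L:basis} applies.

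Choose $N$ to clear the denominators of all exponents. Then $f(q^N)(q^{MN};q^{MN})_\infty^j$ is a linear combination of products of $2w$ theta series. The coefficients may be taken in $\Q$, since all of the series involved are rational. As $2w\ge j$, Lemma \ref{L:theta} and \eqref{E:dissect} show that $mf\in\cR(2j/M+\eps)$ for some positive integer $m$ and all $\eps>0$. Remove the prime factors of $m$ one at a time by Lemma \ref{L:divide}.
\end{proof}

\section{Positivity and the partition identities}\label{S:pos}

Both theorems follow from the next decomposition.

\begin{proposition}\label{P:structure}
Let $f$ be nearly modular of weight $\kappa$, with growth $\gamma$. Put $h=\max(0,-2\kappa)$, and let $\beta>0$ and $L\ge1$. Then $f$ agrees up to a Laurent polynomial with a finite sum of series
\begin{equation}\label{E:term}
q^e\cA(q)Y(q).
\end{equation}
Here $\cA$ is a system of density at most $2\gamma$, and $Y$ is regular. The members of $Y$ consist of a configuration in a system of density at most $\beta$, together with multiples of $L$ in $h$ further colors.
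\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume \eqref{E:nec}. Choose $L\ge4$ and $s$ with $k(1-3/L)(1-2^{-s})>\gamma$. For $0\le i<s$, let $\cB_i$ be the system whose sites are the numbers $2^in$ with $n\not\equiv0,1,2\pmod L$, each taken in $k$ colors. Then $\sum\delta(\cB_i)>2\gamma$.

By Corollary \ref{C:mock}, $f$ is nearly modular. Apply Proposition \ref{P:structure} with $\beta$ small, and consider one term \eqref{E:term}. After subdividing its tracks, we can split $\cA$ into systems $\cA_0,\dots,\cA_{s-1}$ with $\delta(\cA_i)+\beta<\delta(\cB_i)$. By Lemma \ref{L:move}, we move $\cA_0\times Y$ to $\cB_0$, and we move $\cA_i$ to $\cB_i$ for each $i>0$.

In each of the resulting products of regular sets, replace the site $2^in$ of $\cB_i$ by $2^i$ copies of the part $n$. The factors are recovered from the binary digits of the multiplicities. So this map is injective and preserves size, and its image is regular. Since $h\le k$, the multiples of $L$ in $Y$ can be placed in the first $h$ colors.

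Up to a Laurent polynomial, $f$ is now a sum of shifted generating functions of regular sets of $k$-colored partitions with no parts congruent to $1$ or $2$ modulo $L$. Lemma \ref{L:union} gives a single regular set $X$ with $X(q)\doteq f$. If $h=0$, its multiplicities are bounded. For each of the finitely many $n$ where the coefficients differ, replace the partitions of $n$ in $X$ by any $c(n)$ partitions of $n$. This is possible by \eqref{E:nec}.
\end{proof}

For Theorem \ref{T:gap} we compress several tracks into one. Andrews \cite{And71} used his generalization of Schur's theorem in this way to prove cases of \eqref{E:Alder}. We need the colored version due to Corteel and Lovejoy \cite{CL}, in the form given in \cite[Theorem 1.5]{Dou}.

\begin{theorem*}[Corteel--Lovejoy]
Consider sequences $\lambda_1>\lambda_2>\dots>\lambda_r\ge0$ in which $\lambda_i$ is labeled by a nonempty set $S_i\subset\{1,\dots,m\}$. Require that $\lambda_i-\lambda_{i+1}\ge|S_{i+1}|$, with strict inequality if $\max S_i<\min S_{i+1}$. If $\lambda_i$ has weight $q^{\lambda_i}\prod_{j\in S_i}u_j$, then the generating function is $\prod_{j=1}^m(-u_j;q)_\infty$.
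\end{theorem*}

\begin{proof}[Proof of Theorem \ref{T:gap}]
Only sufficiency needs proof. Choose $m$ so that $2\gamma/m<1/D$, where $D=d+2^m-2$. Split the class $1$ modulo $D$ into $K$ tracks. Set aside two of them, $T\ni1$ and $T'$, and let $\cB$ consist of the others. For large $K$ and small $\beta$ we have $\delta(\cB)>2\gamma/m+2\beta$.

Consider a term \eqref{E:term}, where now $h=0$. Subdivide $\cA$ so that all of its tracks have the same modulus $N\ge1/\beta$. There are at most $2\gamma N$ tracks, and we arrange them in groups of $m$, the last group possibly being smaller. Apply the Corteel--Lovejoy theorem to each group, with $q\mapsto q^N$ and with $u_j=q^{a_j}$, where the $a_j$ are the residues of the tracks. This expresses the product for the group as the generating function of a regular set of labeled configurations on one track of modulus $N$. Number the labels from $0$ to $2^m-2$, and give the sites of $Y$ the label $0$.

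The total density is now at most $2\gamma/m+2\beta$. Lemma \ref{L:move} moves these configurations to $\cB$, where we let the site $x$ with label $i$ stand for the part $x+i$. Such a part determines $x$ and $i$, and any two such parts differ by at least $D-(2^m-2)=d$. Deleting parts and inserting distinct parts from $T\cup T'$ preserves this difference condition. We finish as before, by Lemma \ref{L:union} and a finite modification.
\end{proof}

It remains to prove Proposition \ref{P:structure}. We begin with the leading constants.

\begin{lemma}\label{L:const}
Let $C$ be the semiring generated by the nonnegative rationals and the numbers $\sin\pi x$, where $x\in\Q$ and $0<x<1/2$. Then $C$ contains every positive real number that lies in a cyclotomic field.
\end{lemma}

\begin{proof}
The ring $A=C-C$ is the union of the real cyclotomic fields. For rational $0\le x<y\le1$ we have
\begin{equation}\label{E:cos}
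\cos\pi x-\cos\pi y=2\sin\frac{\pi(x+y)}2\,\sin\frac{\pi(y-x)}2\in C.
\end{equation}
In particular $1\pm\cos\pi x\in C$. The elements $a$ such that $n\pm a\in C$ for some integer $n$ form a ring, and this ring is therefore $A$. Under this hypothesis, the representation theorem of Krivine and Kadison--Dubois \cite[Theorem 5.4.4]{Mar} says that $a\in C$ provided that $\sigma(a)>0$ for every ring homomorphism $\sigma\colon A\to\mathbb R$ that is nonnegative on $C$. By \eqref{E:cos}, such a $\sigma$ sends $\cos(2\pi/n)$ to the largest of its conjugates, which is itself. Hence $\sigma$ is the inclusion.
\end{proof}

Call $f$ \emph{peaked} if $f(e^{-t})>0$ for small $t>0$, and $\gamma_1(f)$ exceeds both $0$ and $\sup_{\zeta\ne1}\gamma_\zeta(f)$.

\begin{lemma}\label{L:main}
Let $f$ be modular of weight $\kappa\ge0$ and peaked, and put $\gamma=\gamma_1(f)$. Then
\[
f=q^e\big(\cS(q)+E\big)+F,
\]
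where $\cS$ is a system of density $2\gamma$ with a track containing $1$, $E\in\cR(\delta)$ for some $\delta<2\gamma$, and $F\in\cR^+(3\gamma)$.
\end{lemma}

\begin{proof}
We use three families of modular products of weight $0$:
\[
\frac{(q^{nL};q^{nL})_\infty}{(q^L;q^L)_\infty},\qquad
\frac{(q^{aL},q^{(n-a)L},q^{nL};q^{nL})_\infty}{(q^L;q^L)_\infty},\qquad
S_{N,a}:=\left(-q^a,-q^{N-a};q^N\right)_\infty .
\]
Their leading constants are $n^{-1/2}$, $2n^{-1/2}\sin(\pi a/n)$ and $1$, respectively. The first counts partitions into multiples of $L$ with multiplicities less than $n$. For $n\ge5$ and $0<a<n/2$, the second has the following interpretation, due to Gordon and Bressoud \cite{Bre}. It counts partitions into multiples of $L$ in which the multiplicity $f_i$ of $iL$ satisfies $f_1<a$ and $f_i+f_{i+1}\le\lfloor n/2\rfloor-1$; for even $n$, equality also requires $if_i+(i+1)f_{i+1}\equiv a-1\pmod2$. So the first two products lie in $\cR^+(n/L)$. The third is Schur's product. We have $\gamma_1(S_{N,a})=1/N$, and $q^{(2a-N)^2/(8N)-N/24}S_{N,a}$ is a modular function.

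Let $\alpha>0$ be the leading constant of $f$. Choose $r\ge 1$ with $2^{-r}<\alpha$, and put $P_0=(-q^L;q^L)_\infty^{2r}$, which has leading constant $2^{-r}$. By Lemma \ref{L:const}, there are finite products $P_1,\dots,P_\ell$ of members of the first two families whose leading constants add up to $\alpha-2^{-r}$. These constants do not depend on $L$. Fix $L\ge3$ so large that $P_\nu S_{L,1}\in\cR^+(\gamma/2)$ for $0\le\nu\le\ell$.

Next we adjust the growth and the power of $q$. Let $\theta=\sum_{n\in\Z}q^{n^2}$, which has weight $1/2$ and leading constant $1$. Let $N$ be a sufficiently divisible multiple of $24$. Then $\gamma-\gamma_1(P_\nu S_{L,1})=k_\nu/N$ for integers $k_\nu\ge4$. Put
\[
F_\nu:=\theta^{2\kappa}P_\nu\,S_{L,1}\,S_{N,N/2}^{\,k_\nu-4}\prod_{i=1}^4S_{N,N/2+x_i}.
\]
The integers $x_i$ contribute $\sum x_i^2/(2N)$ to the exponent $\rho$ that belongs to $F_\nu$. By the four squares theorem we can choose them, depending on $\nu$ and with $\sum x_i^2<2N$, so that this exponent is congruent modulo $1$ to that of $f$. Hence there are integers $e_\nu$ such that
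\[
E':=f-\sum_{\nu=0}^\ell q^{e_\nu}F_\nu
\]
is modular of weight $\kappa$.

The leading terms \eqref{E:lead} cancel, so $\gamma_1(E')<\gamma$. Now let $\zeta\ne1$. A positive proportion of the integers $n\equiv1\pmod L$ satisfy $\zeta^n\ne1$, which gives $\gamma_\zeta(S_{L,1})<\gamma_1(S_{L,1})$. The other factors of $F_\nu$ have nonnegative coefficients, so $\gamma_\zeta(F_\nu)<\gamma$. By Lemma \ref{L:cusp} we get $\gamma^*(E')<\gamma$. Proposition \ref{P:signed} then shows that $E'\in\cR(\delta)$ for some $\delta<2\gamma$.

Finally, $F_0=\theta^{2\kappa}\cS(q)$ for a system $\cS$ with a track containing $1$, and its density is $2\gamma_1(F_0)=2\gamma$. By Lemma \ref{L:stair}, the series $(\theta^{2\kappa}-1)\cS(q)$ and $F_1,\dots,F_\ell$ all lie in $\cR^+(3\gamma)$. Take $e=e_0$ and $E=q^{-e}E'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:structure}]
We have $f=\sum_rq^rf_{N,r}(q^N)$. Passing to $f_{N,r}$ multiplies the growth on that residue class by $N$, and substituting $q^N$ for $q$ divides densities by $N$. It therefore suffices to treat the dissections of $f$. In particular we may assume that $\log c(n)\sim\pi\sqrt{2\gamma n/3}$ along all integers, so that $\gamma^*(f)=\gamma_1(f)=\gamma$.

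Write $f$ as a modular series of some level $N$ plus an element of $\cR(\gamma/2)$. Lemma \ref{L:cusp} gives $\gamma_\zeta(f)\le\gamma/4$ whenever $\zeta^N\ne1$. Hence $\gamma_\zeta(f_{N,r})\le N\gamma/4$ for $\zeta\ne1$, whereas $\gamma_1(f_{N,r})=N\gamma$. After this second dissection we may assume that $f$ is peaked.

Replace $L$ by a large multiple, and put $g=f\cdot(q^L;q^L)_\infty^h$. By \eqref{E:eta}, $g$ is still peaked, with $\gamma_0:=\gamma_1(g)\le\gamma$. It is nearly modular of nonnegative weight. Let $0<b<\min(\beta/3,\gamma_0)$ and $\eps=b/20$. Write $g=g_0+E'$, with $g_0$ modular and $E'\in\cR(\eps)$. Then $g_0$ is peaked and $\gamma_1(g_0)=\gamma_0$.

We now factor out most of the growth. Let $M>4/b$ be divisible by the orders of the finitely many $\zeta$ with $\gamma_\zeta(g_0)\ge b/4$. Choose $j\ge1$ with $b/2\le\gamma_0-j/M\le3b/4$, and choose $s$ with $j/(2^sM)<\eps/2$. Then
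\[
\cB(q):=\frac{(q^{2^sM};q^{2^sM})_\infty^j}{(q^M;q^M)_\infty^j}=\prod_{i=0}^{s-1}\left(-q^{2^iM};q^{2^iM}\right)_\infty^j
\]
belongs to a system of density less than $2\gamma$. By \eqref{E:eta} we have $\gamma^*(1/\cB(q))<\eps/2$. Proposition \ref{P:signed} thus gives $E'/\cB(q)\in\cR(2\eps)$.

The quotient $g_0/\cB(q)$ is peaked, and its value of $\gamma_1$ lies in $[b/2,b]$. Indeed, $\gamma_\zeta(\cB(q))$ is the same at all $M$th roots of unity, and at any other $\zeta$ the quotient has $\gamma_\zeta<b/4+\eps/2$. Apply Lemma \ref{L:main} to this quotient, and include $E'/\cB(q)$ in the error term, as we may because $2\eps<b$. This gives
\begin{equation}\label{E:g}
g=\cB(q)F+q^e\cB(q)\big(\cS(q)+E_0\big),
\end{equation}
where $F\in\cR^+(3b)$, $\delta(\cS)\le2b$, and $E_0\in\cR(\delta)$ for some $\delta<\delta(\cS)$.

Subdivide $\cB$ into tracks $\cB_1,\dots,\cB_r$ of density at most $b$. For $i=1,\dots,r$ in turn, apply Lemma \ref{L:absorb} to the system $\cB_i\cup\cS$ and the error term $\cB_i(q)E_{i-1}-\cS(q)$. We obtain
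\[
\cB_i(q)\big(\cS(q)+E_{i-1}\big)=F_i+\cS(q)+E_i,
\]
where $F_i\in\cR^+(3b)$ and $E_i$ is a Laurent polynomial. Consequently
\[
\cB(q)\big(\cS(q)+E_0\big)=\sum_{i=1}^r\cB_{i+1}(q)\cdots\cB_r(q)\,F_i+\big(\cS(q)+E_r\big).
\]
Substitute this into \eqref{E:g} and divide by $(q^L;q^L)_\infty^h$. The terms involving $F$ and the $F_i$ are sums of series of the form \eqref{E:term}. By the second part of Lemma \ref{L:absorb}, so is the last term, up to a Laurent polynomial.
\end{proof}

\section{Concluding remarks}\label{S:conc}

Corollary \ref{C:Alder} leaves open the range $4\le d\le105$. We also do not know the best bound on $\gamma$ in Theorem \ref{T:gap} for $d\ge2$, or whether the condition $k\ge-2\kappa$ in Theorem \ref{T:main} can be weakened. Even for a single $d\ge4$, an automaton small enough to write down would be of interest.

Our method does not treat general mixed mock modular forms, of which the series in \cite{BM,BLM} are examples. In those series the mock theta function affects the dominant asymptotic expansion, so the remainder after subtracting a modular main term is no longer exponentially smaller. An extension of Theorem \ref{T:main} to this case by our method would require a correspondingly sharper form of Lemma \ref{L:absorb}.

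\end{document}
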